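\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{notation}[equation]{Notation}
\newtheorem{remark}[equation]{Remark}

\newcommand{\Gr}{\mathcal{G}}
\newcommand{\G}{\mathrm{G}_2}
\newcommand{\Spin}{\mathrm{Spin}}
\newcommand{\so}{\mathfrak{so}}
\newcommand{\ver}{\mathrm{vert}}
\newcommand{\hor}{\mathrm{hor}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\bv}{\mathbf{v}}

\begin{document}

\title[Integrability of CR-twistor spaces]
{An elementary proof of the integrability criteria for CR-twistor spaces
over manifolds with $\G$- and $\Spin(7)$-structures}
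\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In 2022 Fiorenza and L\^e, extending constructions of LeBrun, Rossi and
Verbitsky, attached a CR-twistor space to every Riemannian manifold with a
vector cross product, and split the obstruction to its formal integrability
into a vertical and a horizontal tensor. For $\G$- and $\Spin(7)$-structures
they showed that the first tensor vanishes exactly for metrics of constant
curvature, and the second exactly for torsion-free structures. Both results
rest on computer algebra. In this paper we give a short proof of their whole
theorem by hand. Each of the two computer calculations is replaced by a sign
argument with the quaternionic structure on the orthogonal complement of an
associative $3$-plane.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{sec:intro}

\subsection{Motivations and prior works}
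Vector cross products (VCPs) were classified by Brown and Gray \cite{BG} and
studied on manifolds by Gray \cite{Gray}. An \emph{$r$-fold VCP} on an
$m$-dimensional Euclidean space $V$ is a linear map
$\chi\colon\bigwedge^rV\to V$ such that $\chi(v_1\wedge\dots\wedge v_r)$ is
orthogonal to every $v_i$ and has the same length as
$v_1\wedge\dots\wedge v_r$. The first requirement says that
\[
\varphi_\chi(v_1,\dots,v_{r+1})=\la\chi(v_1\wedge\dots\wedge v_r),v_{r+1}\ra
\]
is an alternating form. The pairs $(r,m)$ that occur are $(1,2n)$, $(m-1,m)$,
$(2,7)$ and $(3,8)$. On a Riemannian manifold, a smooth field of VCPs is
respectively an almost Hermitian structure, an orientation, a $\G$-structure
or a $\Spin(7)$-structure.

LeBrun \cite{LeBrun} introduced the CR-twistor space of a conformal
$3$-manifold. His construction was carried over to the $(m-1,m)$ case by Rossi
\cite{Rossi} and to the $(2,7)$ case by Verbitsky \cite{Ver}. Fiorenza and
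L\^e \cite{FL} defined it for all VCPs and determined when it is formally
integrable, correcting the criterion stated in \cite{Ver}.

In the $(2,7)$ case their proof leads to two infinite linear systems, one for
the curvature and one for the intrinsic torsion. They solve each by sampling
frames at random and computing by machine the rank of a matrix with $7^4$
columns \cite[\S 2.3, \S 4.2, Appendix]{FL}. The $(3,8)$ case is then deduced
from these computations. In \cite[\S 5]{FL} they ask for
representation-theoretic arguments to replace the machine. We know of no
earlier proof that avoids it. The one below uses only the defining identities
of a VCP.

\subsection{The main result}
We first recall the construction of \cite{FL}. Let $(M^m,g)$ be a connected
Riemannian manifold with an $r$-fold VCP $\chi\in\Omega^r(M,TM)$, and let
$\nabla$ be its Levi-Civita connection.

\begin{notation}
Let $\pi\colon\Gr\to M$ be the bundle of oriented $(r-1)$-planes in $TM$,
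viewed as the set of unit decomposable elements of $\bigwedge^{r-1}TM$. A point
$v\in\Gr$ determines a plane $E_v\subset T_{\pi(v)}M$. For $r=1$ we take
$\Gr=M$, $v=1$ and $E_v=0$. The connection $\nabla$ gives a splitting
$T\Gr=T^\ver\Gr\oplus T^\hor\Gr$. We write $B_v\subset T_v^\hor\Gr$ for the
horizontal lift of $E_v^\perp$, and we identify $B_v$ with $E_v^\perp$ by
$d\pi$. By the VCP axioms the operator
\[
Jy=\chi(v\wedge y),\qquad y\in E_v^\perp,
\]
is a skew-symmetric isometry of $E_v^\perp$, so $J^2=-1$.
\end{notation}

\begin{definition}[\cite{FL}]
The \emph{CR-twistor space} of $(M,g,\chi)$ is the almost CR-manifold
$(\Gr,B,J)$. Let $\Pi_B\colon T\Gr\to B$ take the horizontal part of a vector
and project it orthogonally to $B$. For $X,Y\in\Gamma(B)$ put
\begin{align*}
T^\ver(X,Y)&=([JX,JY]-[X,Y])^\ver,\\
T^\hor(X,Y)&=\Pi_B([JX,JY]-[X,Y])-J\,\Pi_B([X,JY]+[JX,Y]).
\end{align*}
The \emph{first CR-integrability condition} requires
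$[JX,JY]-[X,Y]\in\Gamma(B)$ for all $X,Y\in\Gamma(B)$. The \emph{second
CR-integrability condition} requires the expression defining $T^\hor(X,Y)$ to
vanish for all $X,Y\in\Gamma(B)$. Together they say that $B^{1,0}$ is
involutive, that is, that $(B,J)$ is \emph{formally integrable}.
\end{definition}

\begin{theorem}[Main Theorem of \cite{FL}]\label{thm:main}
The sum $T=T^\ver+T^\hor$ is a tensor in
$\Gamma(\bigwedge^2B^*\otimes T\Gr)$, and it has the following properties.
\begin{enumerate}
\item The first CR-integrability condition is equivalent to $T^\ver=0$.
\item For $(r,m)=(1,2n)$ and $(m-1,m)$, one always has $T^\ver=0$.
\item For $(r,m)=(2,7)$ and $(3,8)$, one has $T^\ver=0$ if and only if $g$ has
constant sectional curvature.
\item The second CR-integrability condition is equivalent to $T^\hor=0$.
\item For $(r,m)=(1,2n)$, one has $T^\hor=0$ if and only if the almost complex
structure $\chi$ is integrable.
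\item For $(r,m)=(m-1,m)$, one always has $T^\hor=0$.
\item For $(r,m)=(2,7)$ and $(3,8)$, one has $T^\hor=0$ if and only if
$\nabla\chi=0$.
\end{enumerate}
\end{theorem}

\begin{remark}\label{rem:credit}
The new ingredients of our proof are the arguments for Lemma \ref{lem:H} and
Propositions \ref{prop:curv} and \ref{prop:tors}. The others have the
following sources, although we prove them all here.

(1) The curvature condition in Corollary \ref{cor:reform}(a) appears in
\cite[\S 2.2]{FL} and, for $r=2$, in \cite{Ver}. The idea of passing from
dimension $8$ to dimension $7$ by restriction to hyperplanes is taken from
\cite[\S 3, \S 4.3]{FL}.

(2) Corollary \ref{cor:reform}(b) adapts the classical description of Hermitian
manifolds by the identity $\nabla_{JX}J=J\nabla_XJ$, see \cite{GH}. A
torsion-free connection is used to study a Nijenhuis tensor on knot spaces in
\cite{FLknot}.

(3) The quaternionic structure in Lemma \ref{lem:quat} is standard
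\cite{HL}, and Verbitsky already uses it in this setting \cite[\S 3.1]{Ver}.
The last step of Proposition \ref{prop:curv} is a variant of Cartan's criterion
\cite{Cartan}, by which the curvature is constant if $R(x,y,y,z)=0$ for all
orthonormal triples.
\end{remark}

\subsection{Organization of the paper}
In Section \ref{sec:reform} we express $T$ through the curvature and
$\nabla\chi$. This settles every assertion of Theorem \ref{thm:main} except the
``only if'' parts of (3) and (7). These are proved in Sections \ref{sec:first}
and \ref{sec:second}. Section \ref{sec:final} contains two final remarks.

\subsection{Notation and conventions}
\

$\bullet$ We put $R(X,Y)=[\nabla_X,\nabla_Y]-\nabla_{[X,Y]}$ and
$R(x,y,z,w)=\la R(x,y)z,w\ra$. The sectional curvature of an orthonormal pair
is $K(x,y)=R(x,y,y,x)$.

$\bullet$ A bilinear form $\beta$ is \emph{$L$-invariant} if
$\beta(Lx,Ly)=\beta(x,y)$ for all $x,y$.

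$\bullet$ Apart from the basic properties of the Levi-Civita connection, we use
only Schur's lemma \cite[Chapter V, Theorem 2.2]{KN}: on a connected Riemannian
manifold of dimension at least $3$, a sectional curvature that depends only on
the point is constant.

\section{A reformulation of the two CR-integrability conditions}
\label{sec:reform}

In this section we compute the brackets of sections of $B$ with the pull-back
of $\nabla$ to $\Gr$, and turn both conditions into pointwise linear algebra.

\subsection{The torsion tensor in terms of $R$ and $\nabla\chi$}
We also write $\nabla$ for the pull-back connection on $\pi^*TM$ and on its
tensor bundles. Sections of $B$ are regarded both as vector fields on $\Gr$ and
as sections of $E^\perp\subset\pi^*TM$. Let $\bv$ be the tautological section
of $\pi^*\bigwedge^{r-1}TM$, whose value at $v$ is $v$. By the definition of
the splitting of $T\Gr$, the vertical part of any $Z\in T_v\Gr$ is
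$\nabla_Z\bv$.

Let $X,Y\in\Gamma(B)$. Then $\nabla_X\bv=\nabla_Y\bv=0$. The space $E_v^\perp$
consists of the vectors $y$ whose contraction $\iota_yv$ vanishes.
Differentiating $\iota_Y\bv=0$ along $X$ therefore shows that $\nabla_XY$ is
again a section of $E^\perp$. Since the Levi-Civita connection has zero torsion
and curvature $R$, we have
\begin{equation}\label{eq:bracket}
\begin{aligned}
d\pi[X,Y]&=\nabla_XY-\nabla_YX\in\Gamma(E^\perp),\\
[X,Y]^\ver&=\nabla_{[X,Y]}\bv=-R(X,Y)\cdot\bv,
\end{aligned}
\end{equation}
where $R(X,Y)$ acts on $\bigwedge^{r-1}TM$ as a derivation.

For $x,y\in E_v^\perp$ put $D_xy=(\nabla_x\chi)(v\wedge y)$. The number
\begin{equation}\label{eq:D}
\la D_xy,z\ra=(\nabla_x\varphi_\chi)(v\wedge y\wedge z)
\end{equation}
vanishes for $z\in E_v$ and is skew in $y,z\in E_v^\perp$. Hence
$D_x\in\so(E_v^\perp)$. Differentiating $JY=\chi(\bv\wedge Y)$ gives
\begin{equation}\label{eq:leibniz}
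\nabla_X(JY)=D_XY+J\nabla_XY,
\end{equation}
and differentiating $J^2=-1$ then gives
\begin{equation}\label{eq:anti}
D_xJ=-JD_x.
\end{equation}

\begin{proposition}\label{prop:T}
Put $C_x=D_{Jx}-JD_x$. If $X,Y\in\Gamma(B)$ have values $x,y$ at $v$, then
\[
T^\ver(X,Y)_v=\big(R(x,y)-R(Jx,Jy)\big)\cdot v,\qquad
T^\hor(X,Y)_v=C_xy-C_yx.
\]
In particular $T$ is a tensor.
\end{proposition}

\begin{proof}
The first formula is immediate from \eqref{eq:bracket}. By \eqref{eq:bracket}
and \eqref{eq:leibniz},
\begin{align*}
\Pi_B[JX,JY]&=D_{JX}Y-D_{JY}X+J(\nabla_{JX}Y-\nabla_{JY}X),\\
\Pi_B([X,JY]+[JX,Y])&=D_XY-D_YX+J\,\Pi_B[X,Y]+\nabla_{JX}Y-\nabla_{JY}X.
\end{align*}
Substituting into the definition of $T^\hor$ leaves
$D_{JX}Y-D_{JY}X-J(D_XY-D_YX)$, which is the second formula.
\end{proof}

\begin{corollary}\label{cor:reform}
Let $v\in\Gr$.
\begin{enumerate}
\item[(a)] $T^\ver_v=0$ if and only if the $2$-form $R(e,w,\cdot,\cdot)$ on
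$E_v^\perp$ is $J$-invariant for all $e\in E_v$ and $w\in E_v^\perp$.
\item[(b)] $T^\hor_v=0$ if and only if $D_{Jx}=JD_x$ for all $x\in E_v^\perp$.
\end{enumerate}
\end{corollary}

\begin{proof}
(a) A skew-symmetric operator $S$ satisfies $S\cdot v=0$ exactly when it
preserves $E_v$, that is, when $\la Se,w\ra=0$ for all $e\in E_v$ and
$w\in E_v^\perp$. Take $S=R(x,y)-R(Jx,Jy)$ and use the pair symmetry of $R$.

(b) By \eqref{eq:anti} the operator $JD_x$ is skew-symmetric, hence so is
$C_x$. If $T^\hor_v=0$, then $\la C_xy,z\ra$ is symmetric in $x,y$ and skew in
$y,z$, and a trilinear form with these two symmetries is zero. The converse is
clear.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}(1--2), (4--6) and of the ``if''
parts of (3), (7)}\label{subs:easy}
\begin{itemize}
\item By \eqref{eq:bracket}, the horizontal part of $[JX,JY]-[X,Y]$ always lies
in $B$. This gives (1). Assertion (4) holds by the definition of $T^\hor$.
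\item If $r=1$, then $\Gr=M$ has no vertical vectors, and $T^\hor$ is the
Nijenhuis tensor of $\chi$. This gives (5) and the first case of (2).
\item If $r=m-1$, then $E_v^\perp$ is a $2$-plane. Every $2$-form on it is
$J$-invariant, which gives the second case of (2). The skew-symmetric operator
$D_x$ is a multiple of $J$, so it is zero by \eqref{eq:anti}. This gives (6).
\item If $g$ has constant curvature $\lambda$, then
$R(e,w)x=\lambda(\la w,x\ra e-\la e,x\ra w)$. This vector lies in $E_v$ when
$e\in E_v$ and $x\in E_v^\perp$. So the $2$-forms in Corollary
\ref{cor:reform}(a) vanish, and $T^\ver=0$.
\item If $\nabla\chi=0$, then $D=0$, and so $T^\hor=0$.
\end{itemize}

\section{The first CR-integrability condition}\label{sec:first}

In this section we collect the facts about $2$-fold VCPs that we need, solve
the condition of Corollary \ref{cor:reform}(a) in dimension $7$, and deduce
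Theorem \ref{thm:main}(3).

\subsection{Cayley triples}
Let $V$ be a $7$-dimensional Euclidean space with a $2$-fold VCP $\times$. Put
$\varphi(x,y,z)=\la x\times y,z\ra$ and $J_ax=a\times x$. The operator $J_a$ is
skew-symmetric and $|J_ax|^2=|a|^2|x|^2-\la a,x\ra^2$. Hence
$a\times(a\times x)=\la a,x\ra a-|a|^2x$. Polarizing in $a$, we obtain
\begin{equation}\label{eq:cliff}
a\times(b\times x)=-b\times(a\times x)
\qquad\text{for pairwise orthogonal } a,b,x.
\end{equation}

For an orthonormal pair $a,b$ put $c=a\times b$ and $H(a,b)=\{a,b,c\}^\perp$.
The vectors $a,b,c$ are orthonormal and satisfy $b\times c=a$ and
$c\times a=b$. Thus $H(a,b)=H(b,c)=H(c,a)$.

A \emph{Cayley triple} is an orthonormal triple $(a,b,x)$ with
$\varphi(a,b,x)=0$, or equivalently with $x\in H(a,b)$. The notion does not
depend on the order of the three vectors.

\begin{lemma}\label{lem:quat}
The operators $J_a,J_b,J_c$ restrict to pairwise anticommuting complex
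structures on $H(a,b)$, and there $J_aJ_b=-J_c$. In particular, a bilinear form
on $H(a,b)$ that is invariant under $J_a$ and $J_b$ is invariant under $J_c$.
\end{lemma}

\begin{proof}
The three operators are skew-symmetric and preserve the span of $a,b,c$, so
they preserve $H(a,b)$. There they square to $-1$, and they anticommute by
\eqref{eq:cliff}. For $x\in H(a,b)$, the same identity gives
$a\times(b\times x)=-a\times(x\times b)=x\times(a\times b)=-c\times x$.
\end{proof}

\subsection{The first CR-integrability condition in dimension $7$}
Let $R$ be a $4$-linear form on $V$ with the symmetries of a curvature tensor.
Throughout this subsection we assume that
\begin{equation}\label{eq:CR1}
R(e,w,J_ex,J_ey)=R(e,w,x,y)
\qquad\text{for } |e|=1 \text{ and } w,x,y\perp e.
\end{equation}

\begin{lemma}\label{lem:H}
For every orthonormal pair $a,b$, the $2$-form $R(a,b,\cdot,\cdot)$ vanishes on
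$H(a,b)$.
\end{lemma}

\begin{proof}
Put $c=a\times b$ and consider the function
\[
f(x,y)=R(x,J_cx,y,J_cy)=f(y,x).
\]
Let $(c,x,y)$ be a Cayley triple and let $z=x\times y$. The vectors $J_cx$, $y$
and $J_cy$ are orthogonal to $x$. So \eqref{eq:CR1} with $e=x$, followed by
\eqref{eq:cliff}, gives
\[
f(x,y)=R(x,J_cx,J_xy,J_xJ_cy)=-R(x,J_cx,z,J_cz)=-f(x,z).
\]
Since $H(x,y)=H(y,z)=H(z,x)$, the triples $(c,y,z)$ and $(c,z,x)$ are Cayley
triples too. We may therefore permute $x,y,z$ cyclically in this identity.
Going once around, we get
\[
f(x,y)=-f(z,x)=f(y,z)=-f(x,y).
\]
Thus $f(x,y)=0$ whenever $(c,x,y)$ is a Cayley triple.

Now let $\alpha$ be the restriction of $R(a,b,\cdot,\cdot)$ to $H(a,b)$. By
\eqref{eq:CR1} it is invariant under $J_a$ and $J_b$, hence under $J_c$ by
Lemma \ref{lem:quat}. So the bilinear form $\alpha(y,J_cy')$ is symmetric. For
a unit vector $y\in H(a,b)=H(c,a)$ we have $\alpha(y,J_cy)=f(a,y)=0$, because
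$b=J_ca$. By polarization, $\alpha=0$.
\end{proof}

\begin{proposition}\label{prop:curv}
If $R$ satisfies \eqref{eq:CR1}, then all $2$-planes in $V$ have the same
sectional curvature.
\end{proposition}

\begin{proof}
Let $(x,y,z)$ be a Cayley triple. The vectors $a=x\times y$ and $b=x\times z$
are orthonormal and orthogonal to both $x$ and $y$. Moreover
\[
\varphi(x,a,b)=\la x\times a,b\ra=-\la y,b\ra=0,\qquad
\varphi(y,a,b)=\la y\times a,b\ra=\la x,b\ra=0.
\]
Hence $x,y\in H(a,b)$. By \eqref{eq:CR1} with $e=x$ and by Lemma \ref{lem:H},
\[
R(x,y,y,z)=R(x,y,a,b)=R(a,b,x,y)=0.
\]
The triple $\big(\tfrac{x+z}{\sqrt2},\,y,\,\tfrac{x-z}{\sqrt2}\big)$ is also a
Cayley triple, and the form $R(\cdot,y,y,\cdot)$ is symmetric. Therefore
\[
K(x,y)-K(z,y)=R(x+z,y,y,x-z)=0.
\]

Now let $x,x'$ be any unit vectors orthogonal to a unit vector $y$. Since
$\dim V=7$, there is a unit vector $z$ orthogonal to the five vectors $y$, $x$,
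$x'$, $x\times y$ and $x'\times y$. Both $(x,y,z)$ and $(x',y,z)$ are Cayley
triples, so $K(x,y)=K(z,y)=K(x',y)$. Thus two planes that share a line have the
same curvature. Given any two planes, there is a plane sharing a line with each
of them, and the proposition follows.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}(3)}
The following notation covers dimensions $7$ and $8$ at once.

\begin{notation}\label{not:V}
Fix $p\in M$.

$\bullet$ In the $(2,7)$ case put $V=T_pM$, $a\times b=\chi(a\wedge b)$ and
$\hat e=e$.

$\bullet$ In the $(3,8)$ case choose a unit vector $u\in T_pM$, and put
$V=u^\perp$, $a\times b=\chi(u\wedge a\wedge b)$ and $\hat e=u\wedge e$.

In both cases $\times$ satisfies the axioms of a $2$-fold VCP on the
$7$-dimensional space $V$. For a unit vector $e\in V$ we have $\hat e\in\Gr$,
$e\in E_{\hat e}$ and $E_{\hat e}^\perp=V\cap e^\perp$. The complex structure
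$J$ at $\hat e$ is the restriction of $J_e$.
\end{notation}

Suppose that $T^\ver=0$. Corollary \ref{cor:reform}(a), applied at the points
$\hat e$, shows that the restriction of the $4$-linear form $R$ to $V$
satisfies \eqref{eq:CR1}. By Proposition \ref{prop:curv}, all $2$-planes in $V$
have the same curvature. In dimension $8$ the vector $u$ is arbitrary, and any
two $2$-planes of $T_pM$ lie in a common hyperplane. So in both dimensions the
sectional curvature depends only on $p$, and it is constant by Schur's lemma.
The converse was proved in Subsection \ref{subs:easy}. \qed

\section{The second CR-integrability condition}\label{sec:second}

In this section we solve the condition of Corollary \ref{cor:reform}(b), again
by means of Lemma \ref{lem:quat}, and complete the proof of Theorem
\ref{thm:main}.

\subsection{The second CR-integrability condition in dimension $7$}
Let $(V,\times)$ be a $7$-dimensional Euclidean space with a $2$-fold VCP.

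\begin{proposition}\label{prop:tors}
Let $x\mapsto A_x$ be a linear map $V\to\bigwedge^3V^*$. Assume that for every
unit vector $e$ and all $x,y,z\perp e$,
\begin{align}
A_x(e,J_ey,z)&=A_x(e,y,J_ez),\label{eq:type}\\
A_{J_ex}(e,y,J_ez)&=A_x(e,y,z).\label{eq:CR2}
\end{align}
Then $A=0$.
\end{proposition}

\begin{proof}
Let $a,b$ be orthonormal and put $c=a\times b$. Taking $e=a$ and $y=z=b$ in
\eqref{eq:type} gives $A_x(a,c,b)=A_x(a,b,c)$. Hence
\begin{equation}\label{eq:assoc}
A_x(a,b,a\times b)=0\qquad\text{for } x\perp a.
\end{equation}

Next consider the following two bilinear forms on $H(a,b)$:
\[
\beta(x,z)=A_x(a,b,z),\qquad \gamma(x,z)=A_x(a,c,z).
\]
By \eqref{eq:CR2} with $(e,y)=(a,b)$ and $(b,a)$, the form $\beta$ is invariant
under $J_a$ and $J_b$. So it is $J_c$-invariant by Lemma \ref{lem:quat}. By
\eqref{eq:CR2} with $(e,y)=(c,a)$, the form $\gamma$ is $J_c$-invariant as
well. But \eqref{eq:type} with $(e,y)=(a,b)$ says that
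$\gamma(x,z)=\beta(x,J_az)$, and $J_a$ anticommutes with $J_c$. Therefore
\[
\gamma(x,z)=\gamma(J_cx,J_cz)=-\beta(J_cx,J_cJ_az)=-\beta(x,J_az)
=-\gamma(x,z).
\]
Thus $\gamma=0$, and so $\beta=0$. Since $V$ is spanned by $a,b,c$ and
$H(a,b)$, this and \eqref{eq:assoc} show that
\begin{equation}\label{eq:cayley}
A_x(a,b,\cdot)=0\qquad\text{for every Cayley triple }(x,a,b).
\end{equation}

Finally, fix a unit vector $x$ and split $x^\perp$ into three mutually
orthogonal $J_x$-complex lines, with orthonormal bases $a_i,\,a_i\times x$ for
$i=1,2,3$. Together with $x$, these six vectors form a basis of $V$. Evaluate
$A_x$ on three distinct basis vectors. If two of them lie in different complex
lines, then these two form a Cayley triple with $x$, and the value is zero by
\eqref{eq:cayley}. Otherwise the three vectors are $a_i,\,x,\,a_i\times x$ for
some $i$, and the value is zero by \eqref{eq:assoc}. Hence $A_x=0$.
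\end{proof}

\subsection{Proof of Theorem \ref{thm:main}(7)}
Suppose that $T^\hor=0$. With Notation \ref{not:V}, define
$A\colon V\to\bigwedge^3V^*$ by
\[
A_x(e,y,z)=(\nabla_x\varphi_\chi)(\hat e\wedge y\wedge z).
\]
If $e$ is a unit vector and $x,y,z\in V\cap e^\perp$, then
$A_x(e,y,z)=\la D_xy,z\ra$ by \eqref{eq:D}, where $D$ is taken at the point
$\hat e$. By \eqref{eq:anti} and Corollary \ref{cor:reform}(b) respectively,
\[
\la D_xJy,z\ra=\la D_xy,Jz\ra,\qquad \la D_{Jx}y,Jz\ra=\la D_xy,z\ra.
\]
These are \eqref{eq:type} and \eqref{eq:CR2}, so $A=0$ by Proposition
\ref{prop:tors}.

In dimension $7$ this says that $\nabla\varphi_\chi=0$ at $p$. In dimension $8$
it says that $\iota_u\nabla_x\varphi_\chi=0$ whenever $u\perp x$. A $4$-form
killed by contraction with every vector of a hyperplane is zero, so again
$\nabla\varphi_\chi=0$ at $p$. Hence $\nabla\chi=0$. The converse was proved in
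Subsection \ref{subs:easy}, and the proof of Theorem \ref{thm:main} is
complete. \qed

\section{Conclusions and final remarks}\label{sec:final}

(1) Propositions \ref{prop:curv} and \ref{prop:tors} take the place of the two
computer calculations in \cite{FL}. Their proofs use neither the groups $\G$
and $\Spin(7)$ nor a multiplication table of the octonions. In particular,
Proposition \ref{prop:tors} does not need the description of the space of
intrinsic torsions by Fern\'andez and Gray \cite{FG}.

(2) Parts (3) and (7) together show that the CR-twistor space of a $\G$- or
$\Spin(7)$-structure is formally integrable if and only if $\chi$ is parallel
and $g$ is flat. Indeed, if $\chi$ is parallel, then every $R(x,y)$ annihilates
$\varphi_\chi$. For a metric of nonzero constant curvature these operators span
$\so(m)$, which annihilates no nonzero form of degree strictly between $0$
and $m$.

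\end{document}
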